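\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{operation}[thm]{Operation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\Homeo}{\operatorname{Homeo}^+}

\begin{document}

\title{A short proof of the fully marked surface theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabai and Yazdi proved that if the Euler class of a taut foliation of a closed hyperbolic 3-manifold evaluates to $\pm\chi(S)$ on an incompressible surface $S$, then $S$ is homologous to a union of leaves of a taut foliation with homotopic plane field. We give a short proof. The foliation is extended towards $S$ with finitely many punctures, the punctures are slid onto closed transversals, and one Denjoy blow-up allows all of them to be filled. Tautness is arranged beforehand by a move of Gabai and Yazdi, which we show terminates by counting crossings along a path.
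\end{abstract}

\maketitle

\section{Introduction}

Let $\mF$ be a taut foliation of a closed oriented 3-manifold, with Euler class $e(\mF)$. Thurston \cite{Th86} proved that $|\langle e(\mF),[S]\rangle|\leq|\chi(S)|$ for every closed oriented incompressible surface $S$, with equality when $S$ is a union of coherently oriented leaves. Here surfaces may be disconnected, and incompressible surfaces have no sphere components. An incompressible surface is called \emph{algebraically fully marked} if
\[ \langle e(\mF),[S]\rangle=\pm\chi(S). \]
This condition involves only the homology class of $S$, its Euler characteristic, and the homotopy class of the plane field. Gabai and Yazdi \cite{GY} showed that, up to these data, equality always comes from compact leaves. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Gabai--Yazdi]\label{main}
Let $\mF$ be a taut foliation of a closed hyperbolic 3-manifold $M$, and let $S\subset M$ be algebraically fully marked. Then $M$ has a taut foliation $\mG$ such that
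\begin{enumerate}
\item some surface $S'$ homologous to $S$ is a union of leaves of $\mG$, and
\item $\mF$ and $\mG$ have homotopic oriented tangent plane fields.
\end{enumerate}
\end{thm}

\begin{cor}[Gabai--Yazdi]\label{unique}
If, in addition, all norm-minimizing surfaces homologous to $S$ are isotopic to $S$, then one can take $S'=S$.
\end{cor}

Yazdi \cite{Ya20} used this corollary to disprove Thurston's Euler class one conjecture. See \cite{Ya26} for a recent survey. The proof in \cite{GY} is the only earlier one known to us.

\vskip 8pt
We now describe the argument and compare it with the original. Put $S$ in Roussarie--Thurston general position and cut $M$ along it, to get a manifold $N$ whose boundary is a \emph{floor} and a \emph{ceiling}. As in \cite{GY}, there are two tasks.

The first is to remove the \emph{traps}, the regions of $N$ from which one cannot rise to the ceiling. They play the role of the bad solid tori of \cite{GY}. The move that removes one, pushing $S$ across it and tilting the result, is due to Gabai and Yazdi. The difficulty is to show that the process stops. They organize the annuli in the leaves into strings, bound the number of classes of maximal strings using Haefliger's compactness theorem, and induct on a two-term complexity, while keeping separatrices noncompact by blow-ups. We instead always apply the move to the largest trap. The traps in an infinite sequence of moves would then have a common point. Each move would lower the number of negative crossings of $S$ needed to get from that point to a fixed tangency, which is absurd.

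The second task is to extend the foliation over a collar of $\partial N$ so that the new boundary consists of leaves. In \cite{GY} the boundary foliation is encoded by a train track, which is simplified by six operations under a further induction. We use neither train tracks nor induction. We extend the foliation arbitrarily outside finitely many vertical segments, and move these segments by an isotopy onto closed transversals in $\partial N$. It remains to match the holonomies on the two sides of each transversal. A single blow-up puts all of these holonomies in the same conjugacy class.

Several ingredients have precedents. The study of accessible sets goes back to Novikov \cite{No} and Goodman \cite{Go}, and appears in \cite[\S5]{GY}. Building a foliation with holes and filling them afterwards is an idea of Thurston \cite{Th76}. Pushing a holonomy defect along until it reaches a cycle is the strategy of Li's construction of laminations \cite{Li}. Matching holonomies by $I$-bundle replacement is due to Gabai \cite{Ga92}, and is also used in \cite{GY}. The only results on foliations that we quote are the classical ones in \S\S\ref{taut}--\ref{position}.

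\subsection{Outline}
Section \ref{background} contains background, including the two lemmas that provide the blow-up. In Section \ref{traps} we eliminate traps by changing $S$ in its homology class. In Section \ref{construction} we build the new foliation, check that it is taut when there are no traps, and prove Theorem \ref{main}.

\section{Background}\label{background}

\subsection{Taut foliations}\label{taut}
Throughout, $M$ is a closed connected oriented hyperbolic 3-manifold, and foliations have codimension one and are transversely oriented. A foliation is \emph{taut} if each leaf meets a closed transversal. (The variants of this definition agree up to isotopy \cite{CKR}.) A path is \emph{rising} if the transverse coordinate is nondecreasing along it in each foliation chart, and \emph{falling} if its reverse is rising. A path in a leaf is both. We use Reeb stability and the following facts about foliations of $M$; see \cite{No,Go,CC}, and \cite{So} for low regularity.
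\begin{itemize}
\item[(F1)] In a taut foliation, any point can be joined to any other by a rising path.
\item[(F2)] In a foliation without Reeb components, in particular in a taut one, closed transversals are homotopically nontrivial and leaves are $\pi_1$-injective. As $M$ is hyperbolic, closed leaves then have negative Euler characteristic.
\item[(F3)] A leaf that meets no closed transversal is a torus. Hence, by (F2), a foliation of $M$ without Reeb components is taut.
\end{itemize}

\subsection{Regularity and interpolation}\label{regularity}
As in \cite{GY}, foliations are of class $C^{\infty,0}$, which is no loss of generality \cite{Ca}. Flows are smooth, and a transverse flow always crosses in the positive direction. Two foliations transverse to the same flow have homotopic plane fields: take convex combinations of defining 1-forms.

In a flow box $D\times J$, the plaques are graphs of smooth functions $h_s\colon D\to J$ that increase strictly with $s$ and vary continuously in the $C^\infty$ topology. Suppose that $h^j_s$ are such families over open sets $D_j$, with the same labels $s$, and that $\beta_j$ is a subordinate partition of unity. Then $\sum_j\beta_jh^j_s$ is again such a family. We call this \emph{interpolation}. It shows, for example, that a foliated $I$-bundle given near two opposite sides of a rectangle extends over the rectangle.

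\subsection{Roussarie--Thurston general position}\label{position}

\begin{definition}
A closed oriented embedded surface $S$ is \textbf{fully marked} for $\mF$ if each component is either a leaf, with the transverse orientation of $\mF$, or is transverse to $\mF$ away from finitely many positive saddles. Near such a saddle there are smooth coordinates in which the leaves are the level sets of $z$, the surface is $z=x^2-y^2$, and both are transversely oriented by $\partial_z$.
\end{definition}

We do not require a fully marked surface to be incompressible. In particular it may have torus components transverse to $\mF$.

If $\mF$ is taut, an incompressible surface can be isotoped so that each component is a leaf or has only saddle tangencies \cite{Ro,Th86}. For disconnected surfaces and $C^{\infty,0}$ foliations, see the account in \cite[\S2.7]{GY}, and also \cite{Ga00}. The normal form at a saddle comes from the Morse lemma and a small isotopy of $\mF$ that flattens the nearby plaques. Each saddle or leaf component makes a negative contribution to $\chi(S)$. It makes the same contribution to $\langle e(\mF),[S]\rangle$ if the transverse orientations agree, and the opposite one otherwise. Thus \emph{an algebraically fully marked surface becomes fully marked after these isotopies and, if necessary, reversal of its orientation.}

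Since a fully marked surface $S$ has no negative tangency, a partition of unity gives a flow $\varphi$ transverse to both $\mF$ and $S$.

\subsection{$I$-bundle replacement}
The next lemma is the Denjoy blow-up \cite{Di}, \cite[\S7]{KR}. We need it on an open subset of $M$, so we include a construction.

\begin{lem}\label{blowup}
Let $\mH$ be a foliation of an open set $O\subset M$, transverse to a flow $\varphi$, and let $X\subset O$ be compact. Let $\lambda_1,\lambda_2,\dots$ be distinct leaves, with homomorphisms $\rho_i\colon\pi_1(\lambda_i)\to\Homeo([0,1])$. On a neighborhood of $X$ there are a foliation $\mH'$ transverse to $\varphi$ and a continuous map $c$ to $O$ such that:
\begin{enumerate}
\item $c$ moves points along orbits, is weakly monotone on orbits, and takes plaques of $\mH'$ homeomorphically to plaques of $\mH$;
\item $c$ is one-to-one, except that over $\lambda_i$ it is the projection of the foliated $I$-bundle with holonomy $\rho_i$.
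\end{enumerate}
The time by which $c$ moves points, and the angle between $T\mH'$ and $T\mH$, can be made arbitrarily small. We can take $c$ to be the identity outside any given neighborhood of the closure of $\bigcup\lambda_i$.
\end{lem}

\begin{proof}
Give $\lambda=\bigsqcup\lambda_i$ the leaf topology, and foliate $\lambda\times[0,1]$ with holonomies $\rho_i$. Let $w$ be a positive smooth function on $\lambda$, extended by zero to $M$. Let $\kappa\colon[0,\infty)\to[0,1]$ be smooth and equal to $1$ near $0$. Take its support in $[0,r]$, with $r$ so small that orbit segments of length $r$ passing near $X$ lie in $O$. For $p$ near $X$ put
\[ \tau(p)=\sum_{s>0}\kappa(s)\,w(\varphi_{-s}(p)). \]
Move each $p\notin\lambda$ along its orbit for time $\tau(p)$, and place $(p,a)\in\lambda\times[0,1]$ at $\varphi_{\tau(p)+aw(p)}(p)$.

Choose $w=\sum\epsilon_j\beta_j$, where $\beta_j$ is a partition of unity on $\lambda$ by compactly supported functions. Locally each $\beta_j$ contributes finitely many terms to these flow times. So if the $\epsilon_j>0$ are small and decrease fast enough, the sums converge uniformly with all their leafwise derivatives, and are $C^1$-small along leaves. Along an orbit, $\tau$ jumps by $w(p)$ just after each $p\in\lambda$, and apart from these jumps it has Lipschitz constant less than $1$. Hence the moved points and the inserted intervals fill the orbit, in the correct order. The images of the plaques form $\mH'$, and $c$ sends each point back to the point $p$ from which it came. It is the identity wherever the preceding orbit segment of length $r$ stays away from $\lambda$.
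\end{proof}

\subsection{Homeomorphisms of the interval}
A \emph{bump} of $f\in\Homeo([0,1])$ is a component of the complement of its fixed set. It is positive or negative according to the sign of $f(x)-x$ on it. Call $f$ \textbf{generic} if every neighborhood of every fixed point contains bumps of both signs. These maps form the well-known comeager conjugacy class (compare \cite{AHK}), but we need only the following.

\begin{lem}\label{generic}\
\begin{enumerate}
\item Generic homeomorphisms exist, and any two are conjugate in $\Homeo([0,1])$.
\item Let $F$ be a connected orientable surface, possibly noncompact, whose boundary is a nonempty union of circles. If $F$ is not a disk, some homomorphism $\pi_1(F)\to\Homeo([0,1])$ sends every boundary circle to a generic element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an example, take as bumps the gaps of the middle thirds Cantor set, with signs alternating from one generation to the next. The bumps of a generic map have dense union. They form a countable ordered set with no first or last element, in which both signs occur between any two elements. By Cantor's back-and-forth argument, the bumps of two generic maps can be matched preserving order and sign. Conjugate the maps on matched bumps, and extend by monotonicity.

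(2) Let $g$ be generic. Then $g^n$ is generic for all $n\neq0$. If $F$ is compact with one boundary circle, it has positive genus, so it suffices to write $g$ as a commutator. By (1) we have $g^2=hgh^{-1}$ for some $h$, and then $g=hgh^{-1}g^{-1}$. In the other cases, use $\gamma\mapsto g^{\alpha(\gamma)}$, where $\alpha\in H^1(F;\mathbb Z)$ is nonzero on each boundary circle. For compact $F$ with $k\geq2$ boundary circles, we can prescribe the values $1,\dots,1,1-k$. For noncompact $F$ we can prescribe any values, since $H^2(F,\partial F;\mathbb Z)=0$.
\end{proof}

\section{Eliminating traps}\label{traps}

Let $S$ be fully marked for the taut foliation $\mF$, let $\varphi$ be a flow transverse to both, and let $N$ be $M$ cut along $S$. The copy of $S$ along which $\varphi$ enters $N$ is the \textbf{floor}, and the other copy is the \textbf{ceiling}.

\begin{definition}
A \textbf{trap} for $S$ is a nonempty compact subset of $N$, disjoint from the ceiling, which no rising path in $N$ leaves. A \textbf{reverse trap} is a nonempty compact subset, disjoint from the floor, which no falling path in $N$ leaves.
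\end{definition}

Reversing the transverse orientations of both $\mF$ and $S$ interchanges the two notions. A subset of $N$ that misses the ceiling will also be regarded as a subset of $M$. The goal of this section is the following.

\begin{prop}\label{notraps}
Suppose that $S$ is tangent to $\mF$ at some point. After an isotopy of $\mF$ preserving the homotopy class of its plane field, there is a fully marked surface homologous to $S$ with neither traps nor reverse traps.
\end{prop}

Let $V$ be the set of points of $N$ from which no rising path in $N$ reaches the ceiling. It contains every trap, and no rising path leaves it.

\begin{lem}\label{structure}
If $V$ is nonempty, it is a trap, and it contains no point of tangency between $S$ and $\mF$. Its frontier $L$ in $N$ is a finite union of annular leaves of $\mF|N$ with boundary on the floor. On the negative side of each annulus, the holonomy has no fixed points near the annulus.
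\end{lem}

\begin{proof}
Near an interior point of $N$, or a point of the floor other than a saddle, one can rise from any point to any point whose transverse coordinate $z$ is at least as large. So $V$ is locally of the form $\{z>a\}$ or $\{z\geq a\}$, where $a$ may be infinite. Near a saddle on the floor we have $N=\{z\geq x^2-y^2\}$, and the part $z<0$ consists of two troughs. The same description of $V$ holds in each trough and in the part $z\geq0$, and $V$ contains the latter part if it meets a trough. Finally, following $\varphi$ shows that $V$ misses a neighborhood of the ceiling. These descriptions show that the closure of $V$ is a trap. Hence $V$ is closed.

They also show that $L$ is a compact surface tangent to $\mF$, with boundary on the floor and with $V$ on its positive side. At a saddle, $L$ may consist of one or both of the wedges $\{z=0,\ \pm y\geq|x|\}$, which we regard as disjoint corners of $L$. No component of $L$ has parallel compact leaves of $\mF|N$ arbitrarily close to it on its negative side, since adding the product region in between would give a trap larger than $V$. By Reeb stability, no component of $L$ is a disk. With (F2), this shows that each component has $\chi\leq0$, with equality only for annuli.

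For the following count only, raise the floor slightly near each saddle in $V$, by adding to $x^2-y^2$ a small bump function that is constant near the origin, and discard the part of $V$ below the new floor. This rounds the corners of $L$ and moves these saddles into the interior of $A=V\cap(\text{floor})$. Now $V$ is a 3-manifold with corners, with $\partial V=A\cup L$, and $\varphi$ points inward along all of $\partial V$. By the Poincar\'e--Hopf theorem,
\[ \chi(A)+\chi(L)=\chi(\partial V)=2\chi(V)=0. \]
A component of $A$ is either a closed leaf, with $\chi<0$, or carries a singular foliation tangent to its boundary, in which case $-\chi$ is its number of saddles. So all components of $A$ and $L$ have $\chi=0$. Thus $V$ contains no tangency, and $L$ consists of annuli. A fixed point of the holonomy close to an annulus, on its negative side, would give a parallel compact leaf, which we have excluded.
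\end{proof}

The next operation is the move of \cite[\S4]{GY}, applied to all of $V$ at once.

\begin{operation}[Exchange]\label{exchange}
Suppose that $V\neq\emptyset$. On the negative side of each annulus of $L$, take a thin collar in $N$ whose fibers are transverse to $\mF$ and lie in the floor over $\partial L$. In the universal cover, the leaves near the annulus are graphs $h_s(\theta,y)$, $s\in\BR$, over half-strips in $\BR\times[0,1]$. Since the holonomy has no fixed points, we can label them so that $h_s(\theta+1,y)=h_{s+1}(\theta,y)$. The function $h_{s_0-\theta}(\theta,y)$ is then periodic in $\theta$. For suitable $s_0$ its graph is an annulus in the collar that cuts across the leaves.

We may assume that this annulus is smooth and transverse to $\mF$. Indeed, by interpolation we can arrange that $h_s=(1-s)h_0+sh_1$ for $s\in[0,1]$ and $\theta$ near $[s_0-1,s_0]$. The annulus is then transverse, and smooth except along one arc, where we round it. This change of $\mF$ is an isotopy along the fibers of the collar (prolonged slightly across $S$). It preserves $S$, its tangencies, $V$, and the homotopy class of the plane field.

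Let $L'$ be the union of these annuli, and let $C$ be the closed region between $L$ and $L'$. Put
\[ W=V\cup C,\qquad B=W\cap(\text{floor}),\qquad S'=(S-B)\cup L', \]
with $L'$ transversely oriented out of $W$. Then $S'$ is embedded and disjoint from $V$. It is homologous to $S$, because the difference bounds $W$. Its corners lie along $\partial L'$, which is transverse to $\mF$, so they can be rounded without creating tangencies. Hence $S'$ is fully marked, and by Lemma \ref{structure} it has the same tangencies as $S$.
\end{operation}

Let $N_0$ be the closure of $N-W$. The manifold $N'$ obtained by cutting $M$ along $S'$ is made from $N_0$ and $W$, by gluing $B\subset W$ to its copy in the ceiling of $N$. The copy of $L'$ in $N_0$ belongs to the floor of $N'$, and the copy in $W$ belongs to the ceiling.

Each leaf of $\mF|(C-L)$ is a half-infinite strip spiralling towards $L$, with its short side on $L'$ and its long sides on $B$. \emph{Sliding} along these strips retracts $N-V$ onto $N_0$. It keeps each point in its leaf, and takes rising paths to rising paths.

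Fix a point $p_0$ of tangency between $S$ and $\mF$, and note that $p_0\notin W$. For $x\in M-S$, consider rising paths from $x$ to $p_0$ that are finite concatenations of paths in $N$. These exist by (F1) and general position. Call a passage through $S$ from the floor to the ceiling a \emph{negative crossing}. The \textbf{depth} $d_S(x)$ is the least number of negative crossings of such a path.

\begin{lem}\label{effect}
The exchange has the following properties.
\begin{enumerate}
\item If $x\in V-S$, then $d_{S'}(x)<d_S(x)$.
\item If $E$ is a trap for $S'$, then $E\cap V$ is a trap for $S$. In particular it is nonempty.
\item If $S$ has no reverse trap, then neither has $S'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a path realizing $d_S(x)$. Its excursions into $W$ that both begin and end on $L'$ avoid $V$, since no rising path in $N$ leaves $V$. Remove them by sliding. Now each entry into $W$ through $L'$, which is a new negative crossing, is followed by an exit through $B$, which is a negative crossing of $S$ but not of $S'$. The first exit from $W$ is also through $B$, since $x\in V$, and it is preceded by no entry. So the number of negative crossings drops.

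(2) In $N'$, the set $E$ misses $C-L\subset W$, because every leaf there runs to the ceiling. So to see that $E$ meets $V$, it is enough to see that it meets $W$. Suppose that $x\in E\cap N_0$. Since $x\notin V$, some rising path in $N$ joins $x$ to the ceiling. It avoids $V$, so we can slide it into $N_0$. It is then a rising path in $N'$, and stays in $E$. Its endpoint is therefore not on the ceiling of $N'$, so it lies in $B\subset W$. Thus the compact set $E\cap V$ is nonempty. A rising path in $N$ starting in $E\cap V$ stays in $V$, hence is a path in $N'$, and hence stays in $E$.

(3) By Lemma \ref{structure} with orientations reversed, every point of $N$ is joined to the floor by a falling path. We show that the same holds in $N'$. From a point of $N_0$, follow such a path until it first meets $L'$ or the floor of $N$. It has then reached the floor of $N'$. From a point of $W$, such a path reaches $B$ or $C-L$ without leaving $W$, and from $C-L$ a leaf leads to $B$. Crossing $B$ brings us to $N_0$.
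\end{proof}

\begin{proof}[Proof of Proposition \ref{notraps}]
Starting with $S_1=S$, perform exchanges as long as there is a trap. Suppose that this gives an infinite sequence $S_1,S_2,\dots$, with largest traps $V_1,V_2,\dots$. Traps and depth are topological notions, so to compare these surfaces we may undo the isotopies in Operation \ref{exchange} and regard $\mF$ as fixed. The same point $p_0$ serves for all $S_n$.

By repeated use of Lemma \ref{effect}(2), each set $V_1\cap\dots\cap V_n$ is a trap for $S_1$. By compactness, so is $\bigcap_nV_n$. This trap contains a point $x$ off the floor, that is, $x\notin S_1$. Also $x\notin S_{n+1}$ for all $n$, as $x\in V_n$. By Lemma \ref{effect}(1), the nonnegative integers $d_{S_n}(x)$ decrease strictly, a contradiction. So finitely many exchanges remove all traps.

Now apply this process first with the orientations reversed, to remove the reverse traps, and then as stated, to remove the traps. By Lemma \ref{effect}(3), the second stage creates no reverse trap.
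\end{proof}

\section{Construction of the new foliation}\label{construction}

\begin{prop}\label{extension}
Let $S$ be fully marked for the taut foliation $\mF$, and let $\varphi$ be a flow transverse to both. Then $S$ is a union of leaves of a foliation $\mG$ transverse to $\varphi$. If $S$ has neither traps nor reverse traps, then $\mG$ can be taken to be taut.
\end{prop}

Shrinking $N$ along the orbits of $\varphi$, we regard $N$, with its foliation $\mF$, as the complement of a tubular neighborhood of $S$. Thus
\[ M=N\cup(\partial N\times[0,3]), \]
where $\partial N\times0=\partial N$, both halves of $\partial N\times3$ are identified with $S$, and the vertical segments lie in orbits of $\varphi$. We write $t$ for the collar coordinate. Within the collar, ``above'' and ``below'' refer to $t$. Since $\mF$ was originally defined on both sides of $S$, we may assume that it extends from $N$ over $\partial N\times[0,1]$, transverse to the vertical segments.

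\subsection{Extending away from closed transversals}

\begin{lem}\label{slit}
There are a finite union $\delta\subset\partial N$ of disjoint simple closed curves transverse to $\mF$, a number $\epsilon\in(0,1)$, and a foliation $\mH$ of
\[ O=M-(\delta\times[\epsilon,1]) \]
transverse to $\varphi$, such that:
\begin{enumerate}
\item $\mH=\mF$ on $N$, and $\mH$ is tangent to the levels of $t$ for $t\geq1$;
\item $\delta$ has a neighborhood $U=\delta\times[-1,1]$ in $\partial N$ such that the curves $\delta\times\{y\}\times\{t\}$ in $O$ with $t\leq\epsilon$ are transverse to $\mH$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a component of $\partial N$ that is a leaf, use the product foliation. Let $\Sigma$ be any other component. By symmetry we may assume that it lies in the ceiling, so that $\partial_t$ is positively transverse to $\mF$.

\emph{Extending with punctures.} Triangulate $\Sigma$ so finely that over a neighborhood of each simplex, $\mF$ has a plaque in each of the ranges $\frac14<t<\frac12$, $\frac12<t<\frac34$ and $\frac34<t<1$. Over a neighborhood of each vertex, keep $\mF$ up to a plaque in the highest range, and interpolate linearly between this plaque and $t=1$. Over a neighborhood of each edge, keep $\mF$ up to a plaque in the middle range. Between this plaque and $t=1$ we have a foliated $I$-bundle near the two ends of the edge, and we extend it as in \S\ref{regularity}. Over each triangle, keep $\mF$ up to a plaque in the lowest range. Above it we have a foliated $I$-bundle near the boundary of the triangle, which we extend radially over the complement of one interior point. Use the product foliation for $t\geq1$.

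The result is a foliation $\mH_0$ of $\Sigma\times[0,3]-P\times[\frac14,1]$, transverse to $\partial_t$ and equal to $\mF$ for $t<\frac14$. Here $P$ is the finite set of punctures, each of which can be chosen freely in an open set.

\emph{Finding the transversals.} Choose a smooth vector field $Y$ on $\Sigma$ that is minus the gradient of $x^2-y^2$ near the saddles, and is negatively transverse to $\mF$ at all other points. Choose the punctures on distinct orbits of $Y$, and off the stable manifolds of its zeros. This is possible because all the zeros are saddles. The forward orbit of each puncture then accumulates at a point where $Y\neq0$. Closing it up near that point gives a closed transversal containing a point of the orbit. Put these finitely many curves in general position, keeping the chosen points on them, and resolve the crossings according to the orientations. We obtain a disjoint union $\delta$ of simple closed transversals that meets the forward orbit of every puncture.

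\emph{Moving the punctures.} The orbit arcs from $P$ to $\delta$ are disjoint. So there is a function $\beta\geq0$, vanishing near the saddles, such that the flow $\psi$ of $\beta Y$ satisfies $\psi_1(P)\subset\delta$. Choose $0<\eta<\frac14$ such that $-Y$ is positively transverse to $\mF$ on $\operatorname{supp}(\beta)\times[0,\eta]$. Let $a(t)$ be smooth and nondecreasing, equal to $0$ near $t=0$ and to $1$ for $t\geq\eta$. Let $\mH$ be the image of $\mH_0$ under the diffeomorphism
\[ \Theta(x,t)=(\psi_{a(t)}(x),t). \]
The derivative of $\Theta^{-1}$ takes $\partial_t$ to $\partial_t-a'(t)\beta Y$, which is positively transverse to $\mH_0$. Hence $\mH$ is transverse to $\partial_t$. It equals $\mF$ near $t=0$, it is horizontal for $t\geq1$, and the segments on which it is undefined lie in $\delta\times[\frac14,1]$. Now take $\epsilon$ and $U$ small, and restrict $\mH$ to $O$.
\end{proof}

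\subsection{Matching the holonomies}

\begin{proof}[Proof of Proposition \ref{extension}]
Take $\delta$, $\epsilon$, $U$ and $\mH$ from Lemma \ref{slit}. Call the components of $U\times[0,2]$ \emph{boxes}, and the components of $\partial U\times[0,2]$ \emph{walls}. We will make the foliations on the two walls of each box conjugate, and then refill the box.

\vskip 6pt
\textbf{Step 1: Making the holonomy generic.} On a wall, $\mH$ is transverse to the vertical segments and to the horizontal circles with $t\leq\epsilon$, while the horizontal circles with $t\geq1$ are leaves. A closed leaf of the wall is horizontal at its lowest point, so it lies in $t>\epsilon$. The leaves below the lowest closed leaf start on the bottom edge and spiral towards that closed leaf.

On each wall choose countably many closed leaves in $t\leq1$, dense among all such closed leaves. Let $\lambda_1,\lambda_2,\dots$ be the distinct leaves of $\mH$ containing them. These do not meet the region $t>1$. Let $\gamma$ be any circle, chosen or not, in which $\lambda_i$ meets a wall. Following $\lambda_i$ from $\gamma$ in the direction of decreasing $|y|$ gives a circle over each value $0<|y|\leq1$, because all these circles are confined to $\epsilon<t\leq1$ as above. They approach the deleted set $\delta\times[\epsilon,1]$, so $\gamma$ cuts off an annular end of $\lambda_i$. Removing all these ends leaves a connected surface bounded by the circles $\gamma$. It is not a disk, by (F2), since each $\gamma$ is homotopic in $M$ to a component of $\delta$. By Lemma \ref{generic}(2), there is a homomorphism $\rho_i\colon\pi_1(\lambda_i)\to\Homeo([0,1])$ that is generic on every $\gamma$.

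Apply Lemma \ref{blowup} to these data, with
\[ X=M-\big(\delta\times(-\tfrac12,\tfrac12)\times(\tfrac\epsilon2,\tfrac32)\big), \]
to get $\mH'$ and $c$. Make the change so small that $\mH'=\mH$ for $t\geq2$, the circles in Lemma \ref{slit}(2) with $t\leq\epsilon/2$ are transverse to $\mH'$, and $c^{-1}(N)\subset N\cup\{t<\epsilon/4\}$.

The foliation induced by $\mH'$ on a wall has three zones. At the bottom are the spiralling leaves. Next comes the preimage under $c$ of the closed region from the lowest closed leaf of $\mH$ to $t=1$. At the top is a zone of closed leaves, ending at $t=2$. \emph{The holonomy of the middle zone is generic.} Indeed, $c$ sends a fixed point of this holonomy to a closed leaf of the wall. By density, the fixed point lies in an interval inserted over some $\gamma$, or is a limit of such intervals. On each of these intervals the holonomy is generic.

\vskip 6pt
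\textbf{Step 2: Refilling the boxes.} Pass to the infinite cyclic cover of a box. The leaves on each of its two walls are graphs, ordered by height. They form intervals $\Lambda_-$ and $\Lambda_+$, on which the deck group acts. Each is divided into three consecutive parts: an open interval of spiralling leaves, a closed interval on which the generator is generic, and a final interval on which it is the identity.

In the slab $t\leq\epsilon/2$ of the box, $\mH'$ is transverse to the circle factor. So each leaf of the slab is a disk running from one wall to the other. This identifies the first parts of $\Lambda_-$ and $\Lambda_+$ equivariantly. By Lemma \ref{generic}(1), the identification extends to an equivariant increasing homeomorphism $\Lambda_-\to\Lambda_+$. Thus the leaves near both walls and in the slab are consistently labelled by a single interval $\Lambda$.

Cover the base annulus of the box by small disks. Over a lift of each disk $D$, foliate $D\times[0,2]$ by graphs labelled by $\Lambda$, as follows. If $D$ meets $\partial U$, use $\mH'$. Otherwise use $\mH'$ up to a plaque in $\epsilon/4<t<\epsilon/2$, interpolate linearly between this plaque and $t=2$, and label the new graphs in increasing order by the rest of $\Lambda$. Transport these families to the other lifts by the deck group. They all agree, labels included, in $t\leq\epsilon/4$. Interpolating them with a partition of unity on the annulus gives a foliation of the box. It is transverse to $\varphi$, agrees with $\mH'$ near the walls and for $t\leq\epsilon/4$, and has the top of the box as a leaf.

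Let $\mG$ be given by these foliations in the boxes and by $\mH'$ elsewhere. It is transverse to $\varphi$ and tangent to the levels $t\geq2$. In particular $S$ is a union of leaves.

\vskip 6pt
\textbf{Step 3: Tautness.} If $\mG$ is not taut, it has a Reeb component $R$, by (F3). The region $t>2$ is an open union of closed leaves, so it is disjoint from $R$. Suppose that $\varphi$ points into $R$. The forward orbit of a point of $R$ stays in $R$, so it never reaches the ceiling of $N$, from where it would continue to $S$. It therefore eventually stays in $N$. It follows that
\[ E=c\big(R\cap c^{-1}(N)\big) \]
is a nonempty compact subset of $N$ that misses the ceiling and is invariant under the forward flow. As $\mG=\mH'$ on $c^{-1}(N)$, paths in leaves of $\mF|N$ lift through $c$ to paths in leaves of $\mG$. Hence $E$ is a union of leaves of $\mF|N$. In a chart, a closed forward invariant union of plaques contains all plaques above any one of its plaques. So no rising path in $N$ leaves $E$, and $E$ is a trap. If $\varphi$ points out of $R$, the same argument gives a reverse trap.
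\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{unique}]
We may assume that $S$ is nonempty and, by \S\ref{position}, fully marked. (If its orientation was reversed, reverse that of $S'$ at the end.) Since $S$ is incompressible and $M$ is hyperbolic, $\chi(S)<0$, so $S$ is tangent to $\mF$ somewhere. Proposition \ref{notraps} gives a homologous fully marked surface $S'$ with neither traps nor reverse traps. Choose a flow $\varphi$ transverse to $\mF$ and $S'$. By Proposition \ref{extension}, $S'$ is a union of leaves of a taut foliation $\mG$ transverse to $\varphi$. The plane fields of $\mF$ and $\mG$ are homotopic, since both are transverse to $\varphi$.

For the corollary, $S'$ is a union of coherently oriented leaves of a taut foliation, so it is norm-minimizing \cite{Th86}. It is therefore isotopic to $S$, and we apply the isotopy to $\mG$.
\end{proof}

\begin{remark}
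Like the original proof, this one may change the isotopy class of $S$, and it uses blow-ups. It does not address the conjectures of Gabai and Yazdi that one cannot always take $S'=S$, and that the theorem fails for $C^2$ foliations.
\end{remark}

\end{document}
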